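\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tpi}{\widetilde{\pi}}

\begin{document}
\title[Power sums and zeta-like multizeta values]{Power sums and zeta-like
multizeta values in finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Euler found that $\zeta(2m)$ is a rational multiple of $\pi^{2m}$, and that
$\zeta(2,1)=\zeta(3)$. One may ask in general when a multiple zeta value is a
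rational multiple of a power of $\pi$, or of the zeta value of the same weight.

The question has a counterpart over $A=\FF_q[\theta]$, with $K=\FF_q(\theta)$ in
place of the rational numbers. Carlitz \cite{Car} introduced zeta values
$\zeta_A(w)$ and a period $\tpi$, and proved that $\zeta_A(w)/\tpi^w\in K$ when
$q-1$ divides $w$. Thakur \cite{Tbook} defined the multizeta values
$\zeta_A(s_1,\dots,s_r)$. Such a value, of weight $w=\sum s_i$, is
\emph{zeta-like} if it lies in $K\zeta_A(w)$, and \emph{Eulerian} if it lies in
$K\tpi^w$. Lara Rodr\'iguez and Thakur \cite{LRT} established several zeta-like
families in depth two and one in arbitrary depth, and they conjectured three
more of arbitrary depth. Computations of Kuan and Lin \cite{KL} led to further
conjectures.

Chen \cite{Chen} proved that all these conjectured families are zeta-like, and
determined the ratios. The proof of her main theorem, \cite[Theorem 4.4]{Chen},
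has three stages. Certain Anderson--Thakur polynomials are first computed by a
nested induction on multinomial coefficients modulo $p$. A system of Frobenius
difference equations built from these polynomials is then solved. Finally, the
motivic criterion of Chang, Papanikolas and Yu \cite{CPY} turns the solution
into a relation between values. This gives the ratio when $q-1\nmid w$, and the
Eulerian cases receive a separate argument.

Here we prove Chen's theorem directly from the definition of the series. Let
$S_d(s_1,\dots,s_r)$ be the part of the series in which the largest degree is
$d$. For the principal family we show that
\[
S_d(s_1,\dots,s_r)=c\,S_{d-r+1}(w)
\]
with $c\in K$ independent of $d$. Thus the multizeta series is, term by term, a
multiple of the zeta series. The proof needs one polynomial identity, obtained
by locating zeros, and one telescoping sum. The other families follow from the
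same two computations. No motives, difference equations, Anderson--Thakur
polynomials or multinomial coefficients occur in the argument, no outside result
is assumed, and the cases $q=2$ and $q-1\mid w$ need no special treatment.

The ingredients have earlier sources. Comparing terms after a shift of degree is
the method of \cite{LRT}. Our Lemma \ref{tail} occurs in the proof of Theorem
3.2 of that paper, whose authors expected that their conjectured families could
be treated similarly. Proposition \ref{identity} is a Frobenius twist of the
case $s=q$ of Pellarin and Perkins \cite[Theorem 1]{PP}, and we find its zeros
by the standard argument used by Angl\`es and Pellarin \cite{AP}. The resulting
formulas for power sums go back to Carlitz and to \cite{LRT2}. Gezmi\c{s} and
Pellarin \cite{GP} proved a one-variable identity in a Tate algebra which, after
twisting, specializes to the Eulerian family of Theorem \ref{euler1}. Chung, Ngo
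Dac and Pellarin \cite{CNP} extended that family to general curves; they also
use, in one variable, the evaluation that fixes the constant in Proposition
\ref{identity}. Our contribution is to write the power sums in a form
(Proposition \ref{sums}) that reduces the whole Kuan--Lin family to one
cancellation, and to reduce the two families of weight $q^k$ to a common lemma.
We know of no proof of the full theorem other than Chen's.

Section \ref{prelim} fixes notation and lists the conjectured families. Section
\ref{power} evaluates the power sums. Section \ref{zetalike} contains the main
result, Theorem \ref{main}, and its companion in depth three. In Section
\ref{eulerian} we deduce Chen's formulas and recursions for Eulerian values.

\section{Preliminaries on multizeta values}\label{prelim}

\subsection{Notation}
Throughout, $q$ is an arbitrary power of a prime $p$.

\medskip
\begin{tabular}{l@{\ $=$\ }l}
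$A_+$ & the set of monic elements of $A=\FF_q[\theta]$,\\
$a(t)$ & the result of substituting $t$ for $\theta$ in $a\in A$,\\
$[n]$ & $\theta^{q^n}-\theta$,\\
$D_n$ & $[n]D_{n-1}^q=[n][n-1]^q\cdots[1]^{q^{n-1}}$,\\
$L_n$ & $[n][n-1]\cdots[1]$,\\
$\ell_n$ & $(-1)^nL_n=(\theta-\theta^q)\cdots(\theta-\theta^{q^n})$,\\
$B_n(t)$ & $(t-\theta^q)\cdots(t-\theta^{q^n})$, so that $B_n(\theta)=\ell_n$,\\
$\ft_k$ & the $k$-tuple $(q-1,(q-1)q,\dots,(q-1)q^{k-1})$, empty if $k=0$.
\end{tabular}
\medskip

\noindent
Empty products are $1$, so $D_0=L_0=\ell_0=B_0=1$. We put $1/\ell_j=0$ for
$j<0$. Note that $a(\theta^{q^i})=a^{q^i}$ for $a\in A$.

\subsection{Multizeta values}
For $d,s\in\ZZ$ let
\[
S_d(s)=\sum_{a\in A_+,\ \deg a=d}a^{-s},\qquad
S_{\le d}(s)=\sum_{a\in A_+,\ \deg a\le d}a^{-s}.
\]
Both are zero if $d<0$. For $d\ge0$ and a tuple $\fs=(s_1,\dots,s_r)$ of
positive integers, define recursively
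\[
S_d(\fs)=S_d(s_1)\,S_{<d}(s_2,\dots,s_r),\qquad
S_{<d}(\fs)=\sum_{0\le e<d}S_e(\fs),
\]
where $S_{<d}$ of the empty tuple is $1$. Then
$\zeta_A(\fs)=\sum_{d\ge0}S_d(\fs)$, a convergent series in
$\FF_q(\!(1/\theta)\!)$. If $P$ is a power of $p$ and
$P\fs=(Ps_1,\dots,Ps_r)$, then
\begin{equation}\label{frob}
S_d(s,P\fs)=S_d(s)\,S_{<d}(\fs)^P .
\end{equation}

\subsection{Sums over a finite vector space}
We use the familiar observation behind the Chevalley--Warning theorem.

\begin{lemma}\label{vanish}
Let $f$ be a polynomial in $N$ variables over a field containing $\FF_q$, of
total degree less than $N(q-1)$. Then $\sum_{x\in\FF_q^N}f(x)=0$.
\end{lemma}

\begin{proof}
In every monomial some variable has exponent $e$ with $0\le e<q-1$, and
$\sum_{x\in\FF_q}x^e=0$ for such $e$.
\end{proof}

\subsection{The conjectured families}\label{families}
The following tuples are predicted to be zeta-like, with explicit ratios, in
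\cite[Conjecture 4.6]{LRT}:
\begin{enumerate}
\item[(I)] $(q^n-1,\ q^n\ft_k)$ for $n,k\ge1$;
\item[(II)] $(1,\ q^2-1,\ q^2\ft_n)$ for $n\ge0$;
\item[(III)] $((q-1)q^n-1,\ q^{n+1}\ft_k)$ for $q>2$, $n\ge0$, $k\ge1$.
\end{enumerate}
For $q>2$, the conjecture of \cite{KL} adds
\begin{enumerate}
\item[(IV)] $(q^n-\sum N_iq^i,\ p^mq^{n-1}\ft_k)$, with parameters as in
Theorem \ref{main}(b);
\item[(V)] $(1,\ q(q-1),\ q^3-q^2+q-1)$.
\end{enumerate}

\section{Investigation into power sums}\label{power}

Every power sum that we need is a specialization of the following identity.

\begin{proposition}\label{identity}
For $d\ge0$ we have, in $K[t_1,\dots,t_q]$,
\[
\sum_{a\in A_+,\ \deg a\le d}\frac{a(t_1)\cdots a(t_q)}{a^q}
=\frac{B_d(t_1)\cdots B_d(t_q)}{\ell_d^{\,q}}.
\]
\end{proposition}

\begin{proof}
Call the left side $F$, and let $1\le j\le d$. At $t_1=\theta^{q^j}$ the summand
becomes
\[
f(a)=a^{q^j-q}\,a(t_2)\cdots a(t_q)
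=\bigl(a(\theta^q)\cdots a(\theta^{q^{j-1}})\bigr)^{q-1}a(t_2)\cdots a(t_q).
\]
This is a product of $j(q-1)$ linear forms in the $d+1$ coefficients of $a$. By
Lemma \ref{vanish}, its sum over all $a\in A$ of degree at most $d$ is zero.
Since $f(0)=0$ and $f(\lambda a)=f(a)$ for $\lambda\in\FF_q^\times$, its sum over
the monic $a$ is zero too.

By symmetry, $F$ is therefore divisible by $B_d(t_1)\cdots B_d(t_q)$. The
quotient is a constant, because $F$ has degree at most $d$ in each variable. At
$t_1=\dots=t_q=\theta$ every summand is $1$, so $F$ takes the value
$1+q+\dots+q^d=1$. Hence the constant is $\ell_d^{-q}$.
\end{proof}

\begin{proposition}\label{sums}
Let $n\ge1$ and $1\le u\le q$. Let $M_0,\dots,M_{n-1}\ge0$ be integers with sum
$h\le u$, and put
\[
M=\sum_{i=0}^{n-1}M_iq^i,\qquad
\Lambda_j=\prod_{i=0}^{n-1}\ell_{j-i}^{\,M_iq^i}\quad(j\ge n-1).
\]
Then for all $\nu\ge n-1$ and $d\ge0$,
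\[
\frac{\Lambda_{d+\nu}}{\Lambda_\nu\,\ell_d^{\,uq^\nu}}=
\begin{cases}
S_d(uq^\nu-M)&\text{if }h<u,\\
S_{\le d}(uq^\nu-M)&\text{if }h=u.
\end{cases}
\]
\end{proposition}

\begin{proof}
In Proposition \ref{identity} set $t_i=\theta$ for $i>u$. If $h<u$, also take
the coefficient of $(t_{h+1}\cdots t_u)^d$. This gives
\[
\sum_a\frac{a(t_1)\cdots a(t_h)}{a^u}
=\frac{B_d(t_1)\cdots B_d(t_h)}{\ell_d^{\,u}},
\]
where $a$ runs over the monic polynomials of degree $d$ if $h<u$, and of degree
at most $d$ if $h=u$. Raise all coefficients in this identity to the power
$q^\nu$. Then, for each $i$, set $M_i$ of the variables equal to $\theta^{q^i}$.
The summand becomes $a^{M-uq^\nu}$. On the right, a variable set equal to
$\theta^{q^i}$ contributes
\[
\prod_{j=1}^d\bigl(\theta^{q^i}-\theta^{q^{\nu+j}}\bigr)
=\bigl(\ell_{d+\nu-i}/\ell_{\nu-i}\bigr)^{q^i}.\qedhere
\]
\end{proof}

The point of this formula is that its numerator depends on $d$ and $\nu$ only
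through $d+\nu$. We record the case $M=0$, and the cases $M=1$ with
$(u,\nu)=(q,k-1)$ and $(1,k)$. For $1\le u\le q$, $\nu\ge0$ and $k\ge1$ they read
\begin{equation}\label{special}
S_d(uq^\nu)=\frac1{\ell_d^{\,uq^\nu}},\qquad
S_d(q^k-1)=\frac{\ell_{d+k-1}}{\ell_{k-1}\,\ell_d^{\,q^k}},\qquad
S_{\le d}(q^k-1)=\frac{\ell_{d+k}}{\ell_k\,\ell_d^{\,q^k}}.
\end{equation}

\subsection{A consequence for Anderson--Thakur polynomials}
This subsection recovers \cite[Theorem 3.3]{Chen} and is not used later. Let
$\Gamma_{s+1}=\prod_iD_i^{n_i}$, where $s=\sum n_iq^i$ is the expansion in base
$q$. Define $H_s(y)\in A[y]$ by
\[
\sum_{s\ge0}\frac{H_s(y)}{\Gamma_{s+1}}x^s=
\Bigl(1-\sum_{i\ge0}\frac{x^{q^i}}{D_i}
\prod_{j=1}^i\bigl(\theta^{q^i}-y^{q^j}\bigr)\Bigr)^{-1}.
\]
(Our variables $(\theta,y)$ are called $(t,\theta)$ in \cite{Chen}.) Anderson
and Thakur \cite[(3.7.4)]{AT} proved that
$H_{s-1}(\theta^{q^d})=\Gamma_s\,\ell_d^{\,s}S_d(s)$ for all $s\ge1$ and $d\ge0$.

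\begin{corollary}
Let $n\ge1$ and $s=q^n-\sum_{i=0}^{n-1}N_iq^i$, with $N_i\ge0$ and
$\sum N_i\le q-1$. Then
\[
\frac{H_{s-1}(y)}{\Gamma_s}=\prod_{i=0}^{n-2}
\left(\frac{(\theta-y^q)\cdots(\theta-y^{q^{n-1-i}})}{\ell_{n-1-i}}\right)^{N_iq^i}.
\]
\end{corollary}

\begin{proof}
At $y=\theta^{q^d}$ the numerator in the $i$th factor is
$\ell_{d+n-1-i}/\ell_d$. The right side is then $\ell_d^{\,s}S_d(s)$, by
Proposition \ref{sums} with $u=q$ and $\nu=n-1$. So the two polynomials agree at
infinitely many points.
\end{proof}

\section{Main result on zeta-like multizeta values}\label{zetalike}

\subsection{A telescoping identity}
For $d\ge0$ and $k\ge1$ we have
\begin{equation}\label{tele}
\frac{\ell_{d+1}}{\ell_{d+1-k}^{\,q^k}}
=\frac{\ell_d}{\ell_{d-k}^{\,q^k}}-[k]\,\frac{\ell_d}{\ell_{d+1-k}^{\,q^k}}.
\end{equation}
Indeed, let $j=d+1-k$. If $j<0$, all three terms vanish. If $j\ge0$, use
$\ell_{d+1}/\ell_d=(\theta-\theta^{q^j})^{q^k}-[k]$ together with
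$(\theta-\theta^{q^j})/\ell_j=1/\ell_{j-1}$, which also holds for $j=0$. We draw
two consequences.

\begin{lemma}\label{tail}
For $d,k\ge0$,
\[
S_{<d}(\ft_k)=\frac{(-1)^k\,\ell_d}{D_k\,\ell_{d-k}^{\,q^k}}.
\]
\end{lemma}

\begin{proof}
For $k=0$ both sides are $1$. For $k\ge1$ both sides vanish at $d=0$. Since
$\ft_k=(q-1,q\ft_{k-1})$, formulas \eqref{frob} and \eqref{special} and
induction on $k$ give
\[
S_d(\ft_k)=\frac{S_{<d}(\ft_{k-1})^q}{\ell_d^{\,q-1}}
=\frac{(-1)^k}{D_k}\cdot\frac{-[k]\,\ell_d}{\ell_{d+1-k}^{\,q^k}}.
\]
By \eqref{tele}, this is the increment of the right side from $d$ to $d+1$.
\end{proof}

\begin{lemma}\label{prefix}
Let $k\ge2$ and $c\in K$. If a tuple $\fs$ satisfies
$S_d(\fs)=c\,S_{d+2-k}(q^k-1)$ for all $d\ge0$, then
\[
\zeta_A(1,\fs)=c\,\frac{1-[k]}{\ell_k}\,\zeta_A(q^k).
\]
\end{lemma}

\begin{proof}
We have $S_{<d}(\fs)=c\,S_{\le d+1-k}(q^k-1)$. By \eqref{special} and
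\eqref{tele},
\[
S_d(1,\fs)=\frac1{\ell_d}\cdot\frac{c\,\ell_{d+1}}{\ell_k\,\ell_{d+1-k}^{\,q^k}}
=\frac c{\ell_k}\Bigl(S_{d-k}(q^k)-[k]\,S_{d+1-k}(q^k)\Bigr).
\]
Now sum over $d\ge0$.
\end{proof}

The case $\fs=(q^2-1)$ of this lemma is due to Thakur \cite[Theorem 5]{T1}. We
can now prove \cite[Theorem 4.4]{Chen}, without the restrictions $q>2$ and (for
the ratio) $q-1\nmid w$ made there.

\begin{theorem}\label{main}
Let $q$ be any power of $p$.

\smallskip\noindent
{\rm(a)} For $n\ge0$,
\[
\zeta_A\bigl(1,q^2-1,(q-1)q^2,\dots,(q-1)q^{n+1}\bigr)
=\frac{(-1)^{n+1}([n+2]-1)}{[1]\,[n+2]\,D_n^{q^2}}\,\zeta_A(q^{n+2}).
\]

\noindent
{\rm(b)} Let $n\ge1$, $r\ge2$ and $1\le p^m\le q$. Let $N_0,\dots,N_{n-1}\ge0$
be integers with $\sum N_i\le q-1$, and suppose that
$s=q^n-\sum N_iq^i$ satisfies $s\le p^mq^{n-1}$. Then
\[
\zeta_A\bigl(s,\ p^m(q-1)q^{n-1},\dots,p^m(q-1)q^{n+r-3}\bigr)=c\,\zeta_A(w),
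\]
where $w=s+p^mq^{n-1}(q^{r-1}-1)$ and
\[
c=\frac{(-1)^{(r-1)(1+\sum N_i)}}{D_{r-1}^{\,p^mq^{n-1}}}
\prod_{i=0}^{n-1}\left(\frac{L_{n+r-2-i}}{L_{n-1-i}}\right)^{M_iq^i},
\qquad
M_i=\begin{cases}N_i,&i<n-1,\\ N_{n-1}-(q-p^m),&i=n-1.\end{cases}
\]
\end{theorem}

\begin{proof}
(a) Let $\fs=(q^2-1,q^2\ft_n)$. By \eqref{frob}, \eqref{special} and Lemma
\ref{tail},
\[
S_d(\fs)=\frac{\ell_{d+1}}{\ell_1\,\ell_d^{\,q^2}}\cdot
\frac{(-1)^n\,\ell_d^{\,q^2}}{D_n^{q^2}\,\ell_{d-n}^{\,q^{n+2}}}
=\frac{(-1)^n\,\ell_{n+1}}{\ell_1\,D_n^{q^2}}\,S_{d-n}(q^{n+2}-1).
\]
Apply Lemma \ref{prefix} with $k=n+2$, and note that
$\ell_1\ell_{n+2}/\ell_{n+1}=[1][n+2]$.

\smallskip
(b) Put $k=r-1$, $u=p^m$, $P=uq^{n-1}$ and $M=\sum M_iq^i$. The tuple in
question is $(s,P\ft_k)$, and
\[
s=uq^{n-1}-M,\qquad w=uq^{n+k-1}-M.
\]
The hypothesis on $s$ says that $M\ge0$. As $\sum_{i<n-1}N_iq^i<q^{n-1}$, this
forces $M_{n-1}\ge0$. Moreover $\sum M_i\le(q-1)-(q-u)<u$. So the first case of
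Proposition \ref{sums} applies to $s$ with $\nu=n-1$ and to $w$ with
$\nu=n+k-1$, with the same $\Lambda_j$ in both cases. Together with \eqref{frob}
and Lemma \ref{tail} it gives
\[
S_d(s,P\ft_k)
=\frac{\Lambda_{d+n-1}}{\Lambda_{n-1}\,\ell_d^{\,P}}\cdot
\frac{(-1)^k\,\ell_d^{\,P}}{D_k^P\,\ell_{d-k}^{\,Pq^k}}
=\frac{(-1)^k\,\Lambda_{n+k-1}}{D_k^P\,\Lambda_{n-1}}\;S_{d-k}(w)
\]
for all $d\ge0$; all three expressions vanish if $d<k$. Sum over $d$. The factor
in front of $S_{d-k}(w)$ equals $c$, because replacing each $\ell_j$ by
$(-1)^jL_j$ produces the sign $(-1)^{kM}$, and $M\equiv\sum N_i\pmod 2$ when $p$
is odd.
\end{proof}

\begin{remark}
Parts (a) and (b) are the families (II) and (IV) of \S\ref{families}. Family
(III) is part (b) with $n+1$ in place of $n$, $p^m=q$ and $M=q^n+1$. Its ratio is
\[
\frac{(-1)^kL_{n+k}L_k^{q^n}}{L_n\,D_k^{q^{n+1}}}
=\frac{(-1)^k\,[n+k]\cdots[n+1]}
{[1]^{(q^k-1)q^n}[2]^{(q^{k-1}-1)q^n}\cdots[k]^{(q-1)q^n}},
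\]
as predicted in \cite{LRT}.
\end{remark}

Family (V), which is \cite[Theorem 4.5]{Chen}, is another instance of Lemma
\ref{prefix}.

\begin{theorem}\label{depth3}
For every $q$,
\[
\zeta_A\bigl(1,q(q-1),q^3-q^2+q-1\bigr)
=\frac{[3]-1}{[3][2][1]^{q^2-q+1}}\,\zeta_A(q^3).
\]
\end{theorem}

\begin{proof}
Let $\fs=(q(q-1),\,q^3-M)$ with $M=1+(q-1)q$. Use the second case of Proposition
\ref{sums}, with $M_0=1$, $M_1=q-1$, $u=q$ and $\nu=2$. It gives
\[
S_d(\fs)=\frac{S_{\le d-1}(q^3-M)}{\ell_d^{\,q(q-1)}}
=\frac{1}{\ell_d^{\,q(q-1)}}\cdot
\frac{\ell_{d+1}\,\ell_d^{\,q(q-1)}}{\ell_2\,\ell_1^{\,q(q-1)}\,\ell_{d-1}^{\,q^3}}
=\frac{S_{d-1}(q^3-1)}{[1]^{q(q-1)}}.
\]
Apply Lemma \ref{prefix} with $k=3$.
\end{proof}

\section{Main result on Eulerian multizeta values}\label{eulerian}

The Eulerian families of \cite[Theorems 5.1 and 5.2]{Chen}, the first of which
is (I), are special cases of Theorem \ref{main}. Chen obtains their values from
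recursions. Here the values come first and the recursions follow. To pass from
$\zeta_A$ to $\tpi$ we quote Carlitz's evaluation (see \cite[Chapter 5]{Tbook})
\begin{equation}\label{carlitz}
\zeta_A(q^n-1)=\tpi^{\,q^n-1}/\ell_n\qquad(n\ge1).
\end{equation}

\begin{theorem}\label{euler1}
For $n\ge1$ and $k\ge0$,
\[
\zeta_A(q^n-1,q^n\ft_k)
=\frac{L_{n+k-1}}{L_{n-1}\,D_k^{q^n}}\,\zeta_A(q^{n+k}-1)
=\frac{(-1)^{n+k}\,\tpi^{\,q^{n+k}-1}}{L_{n-1}\,[n+k]\,D_k^{q^n}}.
\]
If $k\ge1$, then also
\[
\zeta_A(q^n-1,q^n\ft_k)=\zeta_A(q^n-1)\,\zeta_A(\ft_k)^{q^n}
-\zeta_A(q^{n+1}-1,q^{n+1}\ft_{k-1}).
\]
\end{theorem}

\begin{theorem}\label{euler2}
For $q=2$ and $r\ge2$,
\[
\zeta_A(1,3,4\ft_{r-2})=\frac{[r]+1}{[1][r]\,D_{r-2}^4}\,\zeta_A(2^r),
\qquad \zeta_A(2^r)=\bigl(\tpi/[1]\bigr)^{2^r},
\]
and
\[
\zeta_A(1)\,\zeta_A(\ft_r)=\zeta_A(1,3,4\ft_{r-2})+\zeta_A(1,\ft_{r-1})^2 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{euler1}]
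The first equality is trivial for $k=0$. For $k\ge1$ it is Theorem
\ref{main}(b) with $p^m=q$, $N_0=1$ and all other $N_i=0$. The second equality
is \eqref{carlitz}. The case $n=1$ shows that
\begin{equation}\label{tk}
\zeta_A(\ft_k)=(-1)^k\,\tpi^{\,q^k-1}/D_k\qquad(k\ge1).
\end{equation}
After division by $(-1)^{n+k}\tpi^{\,q^{n+k}-1}/(L_n[n+k]D_k^{q^n})$, the
recursion becomes $[n]=[n+k]-[k]^{q^n}$, which holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler2}]
The first formula is Theorem \ref{main}(a) with $n=r-2$. The second follows from
$\zeta_A(2^r)=\zeta_A(1)^{2^r}$ and \eqref{carlitz}. Theorem \ref{main}(b) with
$n=p^m=N_0=1$ gives $\zeta_A(1,\ft_{r-1})=\zeta_A(2^{r-1})/D_{r-1}$. Insert these
values and \eqref{tk} in the asserted relation, and divide by
$\zeta_A(2^r)/([1]D_r)$. It becomes
\[
[1]^{2^r}=([r]+1)[r-1]^2+[1][r].
\]
Since $[r-1]^2=[r]+[1]$, the right side is
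$[r]^2+[r]+[1]=\theta^{2^{r+1}}+\theta^{2^r}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} G. W. Anderson and D. S. Thakur,
\emph{Tensor powers of the Carlitz module and zeta values},
Ann. of Math. (2) \textbf{132} (1990), 159--191.

\bibitem{AP} B. Angl\`es and F. Pellarin,
\emph{Functional identities for $L$-series values in positive characteristic},
J. Number Theory \textbf{142} (2014), 223--251.

\bibitem{Car} L. Carlitz,
\emph{On certain functions connected with polynomials in a Galois field},
Duke Math. J. \textbf{1} (1935), 137--168.

\bibitem{CPY} C.-Y. Chang, M. A. Papanikolas and J. Yu,
\emph{An effective criterion for Eulerian multizeta values in positive
characteristic}, J. Eur. Math. Soc. \textbf{21} (2019), 405--440.

\bibitem{Chen} H.-J. Chen,
\emph{Anderson--Thakur polynomials and multizeta values in positive
characteristic}, arXiv:1506.06463 (2015).

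\bibitem{CNP} K. Chung, T. Ngo Dac and F. Pellarin,
\emph{Universal families of Eulerian multiple zeta values in positive
characteristic}, arXiv:2111.06973 (2021).

\bibitem{GP} O. Gezmi\c{s} and F. Pellarin,
\emph{Trivial multiple zeta values in Tate algebras},
arXiv:2008.07144 (2020).

\bibitem{KL} Y.-L. Kuan and Y.-H. Lin,
\emph{Criterion for deciding zeta-like multizeta values in positive
characteristic}, Exp. Math. \textbf{25} (2016), 246--256.

\bibitem{LRT} J. A. Lara Rodr\'iguez and D. S. Thakur,
\emph{Zeta-like multizeta values for $\FF_q[t]$}, arXiv:1312.4928 (2013).

\bibitem{LRT2} J. A. Lara Rodr\'iguez and D. S. Thakur,
\emph{Multiplicative relations between coefficients of logarithmic derivatives
of $\FF_q$-linear functions and applications}, arXiv:1402.2178 (2014).

\bibitem{PP} F. Pellarin and R. Perkins,
\emph{On twisted $A$-harmonic sums and Carlitz finite zeta values},
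arXiv:1512.05953 (2015).

\bibitem{Tbook} D. S. Thakur,
\emph{Function Field Arithmetic}, World Scientific, River Edge, NJ, 2004.

\bibitem{T1} D. S. Thakur,
\emph{Relations between multizeta values for $\FF_q[t]$},
Int. Math. Res. Not. (2009), no.~12, 2318--2346.

\end{thebibliography}
\end{document}
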